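\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Limits of virtually free groups with property (FW)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20E08, 20E26.}
\keywords{Cube complexes, fixed point properties, virtually free groups, marked groups.}

\begin{abstract}
We construct infinite finitely generated groups which have property (FW) (every action on a CAT(0) cube complex has bounded orbits) and are direct limits of virtually free groups. Consequently, a finitely generated group with (FW) need not be a quotient of a finitely presented group with (FW). We also show that in the space of marked groups property (FW) defines a $G_\delta$ set which is not $F_\sigma$.
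\end{abstract}
\maketitle

\section{Introduction}
In 1995 Sageev \cite{Sageev} discovered that the ends of Schreier graphs of a finitely generated group govern its actions on CAT(0) cube complexes. His work, completed by Gerasimov \cite{Ger} and by Niblo and Roller \cite{NR}, leads to a fixed point property that can be stated purely in terms of permutations. Suppose that a group $G$ acts on a set $X$. A subset $u\subseteq X$ is \emph{commensurated} if the symmetric difference $u\triangle gu$ is finite for all $g\in G$, and it is \emph{transfixed} if it differs from a $G$-invariant subset in finitely many points. The group $G$ has \emph{property (FW)} if every commensurated subset of every $G$-set is transfixed. Equivalently, every action of $G$ by automorphisms on a CAT(0) cube complex, of finite or infinite dimension, has bounded orbits. We refer to Cornulier's survey \cite{Cor} for a detailed account.

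Property (FW) follows from Kazhdan's property (T), and it implies Serre's property (FA), the fixed point property for actions on simplicial trees. It is strictly weaker than (T): for example, it holds for $\mathrm{SL}_2(\Z[\sqrt2])$ (see \cite{Cor-latt}).

Shalom \cite{Shalom} proved that every finitely generated group with (T) is a quotient of a finitely presented group with (T). In other words, (T) is an open condition in the space of marked groups. The same is true for the fixed point property on $\R$-trees, by the work of Culler and Morgan \cite{CM} (see also Stalder \cite{Stalder}). On the other hand, Minasyan \cite{Min} showed that (FA) is not open; as explained there, the first proof of this was obtained jointly with Dunwoody.

This leaves the question for the intermediate property (cf.\ \cite{Cor}): is every finitely generated group with (FW) a quotient of a finitely presented group with (FW)? The usual rescaling argument does not decide it. A rescaled limit of cube complexes is only a median space, and an unbounded action on a median space merely witnesses the failure of (T) (see \cite{CDH}). We give a negative answer, in a strong form.

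\begin{thm}\label{thm:main}
There are continuum many pairwise non-isomorphic infinite $2$-generated groups $G$ such that
\begin{itemize}
\item[(i)] $G$ has property (FW);
\item[(ii)] $G$ is the direct limit of a sequence of epimorphisms between finitely generated virtually free groups;
\item[(iii)] $G$ is residually finite and lacunary hyperbolic.
\end{itemize}
Every finitely presented group that maps onto one of these groups also maps onto a non-elementary virtually free group, and so it has neither (FW) nor (FA).
\end{thm}

Familiar groups satisfying (ii), such as the lamplighter group and the amenable lacunary hyperbolic groups of Olshanskii, Osin and Sapir \cite{OOS}, act on simplicial trees without fixed points. The groups of \cite{Min} do not, but they are built from an infinite subgroup which already has (FA). In our construction the building blocks are finite, and the fixed point property appears only in the limit. In particular, the groups from Theorem \ref{thm:main} have no infinite Kazhdan subgroups (Remark \ref{rem:final}).

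We also determine exactly how far (FW) is from being open. Let $\cG_d$ denote the space of marked groups on $d$ generators.

\begin{thm}\label{thm:borel}
For every $d\ge 2$ the groups with (FW) form a $G_\delta$ subset of $\cG_d$. Any $F_\sigma$ subset of $\cG_d$ containing all of them must contain a non-elementary virtually free group. In particular, neither (FW) nor (FA) defines an $F_\sigma$ subset of $\cG_d$.
\end{thm}

Both theorems rest on one explicit group $L$, which is a direct limit of doubles of the finite groups $\GL_n(\F_2)$. The epimorphisms between these doubles are a variant of those in \cite[Sec.~2.2]{Min}, modified so that the vertex groups grow along with the edge groups, as they do in Dunwoody's inaccessible group \cite{Dun}. As in \cite[Sec.~2.3]{Min}, we consider the distance between the fixed sets of the two vertex groups and use the fact that it is an integer. However, the argument for trees relies on the fact that a group fixing two vertices fixes every vertex between them, and this fails already in a square. We replace it with a comparison of two rates of growth: the groups $\GL_n(\F_2)$ have polynomial diameter with respect to the relevant generating sets, while their non-trivial orbits are exponentially large.

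The group $L$ is constructed in Section \ref{sec:short}, which is elementary and already answers the question above. In Section \ref{sec:cuts} we show that (FW) is a countable intersection of open conditions. This is used in Section \ref{sec:quot} to impose (FW) gradually while preserving finite quotients. The two theorems are proved in Section \ref{sec:proofs}.

\section{A short proof that (FW) is not open}\label{sec:short}
The goal of this section is the following weaker form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:short}
There is an infinite $2$-generated group $L$ with property (FW) which is the direct limit of a sequence of epimorphisms $L_1\to L_2\to\dots$ between finitely generated non-elementary virtually free groups. Every finitely presented group mapping onto $L$ maps onto some $L_i$.
\end{thm}

\subsection{The amalgams $L_i$}\label{subsec:L_i}
We write $H^g:=gHg^{-1}$, $[g,h]:=ghg^{-1}h^{-1}$ and $\N:=\{1,2,\dots\}$. Given subgroups $H_1,H_2$ of a group $H$, we will say that they \emph{generate $H$ in $\ell$ steps} if each element of $H$ is a product of at most $\ell$ elements of $H_1\cup H_2$.

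The input for the construction is an ascending sequence of finite groups $M_1\leqslant M_2\leqslant\dots$, together with subgroups
$$E_i\leqslant K_i\leqslant M_i \quad\text{such that}\quad K_i\leqslant E_{i+1} \ \text{ and }\ |M_i:E_i|\ge 3,$$
elements $a_i\in M_{i+1}$ and numbers $\ell_i,\mu_i\in\N$. We require the following:
\begin{itemize}
\item[\bf(P1)] $a_i$ commutes with every element of $E_i$;
\item[\bf(P2)] each of the pairs $(K_i,K_i^{a_i})$ and $(M_i,E_{i+1})$ generates $M_{i+1}$ in $\ell_i$ steps;
\item[\bf(P3)] in each of the groups $K_i$, $M_i$ and $E_{i+1}$, all proper subgroups have index at least $\mu_i$;
\item[\bf(P4)] $\mu_i\big/\prod_{j=1}^{i}(20\ell_j^2)\to\infty$ as $i\to\infty$.
\end{itemize}
An example will be given in Subsection \ref{subsec:GL}.

Fix an isomorphism $\beta_i$ from $M_i$ to a second copy $M_i'$ of this group, and let $L_i$ be the double of $M_i$ along $E_i$:
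$$L_i:=\langle M_i,M_i' \mid g=\beta_i(g),\ g\in E_i\rangle .$$
As an amalgam of finite groups, $L_i$ is virtually free (see \cite[II.2.6]{Serre}). It is non-elementary, i.e., not virtually cyclic, because $|M_i:E_i|\ge 3$.

\subsection{The connecting epimorphisms}
The next lemma adapts \cite[Lemma 2.2]{Min} to this setting.

\begin{lemma}\label{lem:epi}
For each $i\in\N$ there is an epimorphism $\phi_i:L_i\to L_{i+1}$ satisfying
$$\phi_i(g)=g \quad\text{and}\quad \phi_i(\beta_i(g))=\beta_{i+1}(a_i)\,g\,\beta_{i+1}(a_i)^{-1} \quad\text{for all } g\in M_i.$$
\end{lemma}

\begin{proof}
Write $\beta:=\beta_{i+1}$. The formulas define homomorphisms from $M_i$ and $M_i'$ to $L_{i+1}$. If $g\in K_i$ then $g\in E_{i+1}$, so $g=\beta(g)$ in $L_{i+1}$ and
\begin{equation}\label{eq:K}
\beta(a_i)\,g\,\beta(a_i)^{-1}=\beta(a_iga_i^{-1}).
\end{equation}
For $g\in E_i$ the right-hand side equals $\beta(g)=g$, by (P1). Thus the two homomorphisms agree on the amalgamated subgroup, and $\phi_i$ is well-defined.

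The image of $\phi_i$ contains $K_i=\beta(K_i)$, and by \eqref{eq:K} it contains $\beta(K_i^{a_i})$. In view of (P2), it contains $M_{i+1}'$, and hence also $E_{i+1}$. Since it contains $M_i$ as well, a second application of (P2) shows that it contains $M_{i+1}$. Therefore $\phi_i$ is surjective.
\end{proof}

Let $L$ be the direct limit of the sequence $(L_i,\phi_i)$, and let $\psi_i:L_i\to L$ be the natural epimorphisms, so that $\psi_{i+1}\circ\phi_i=\psi_i$.

\subsection{Property (FW) for the limit}
Suppose that $L$ acts on a set $X$ and commensurates a subset $u_0\subseteq X$. Let $\cC$ be the set of all $u\subseteq X$ such that $u\triangle u_0$ is finite, equipped with the integer-valued metric $\dd(u,v):=|u\triangle v|$. Then $L$ acts on $\cC$ by isometries, and $u_0$ is transfixed precisely when this action has a fixed point. For $H\leqslant L$ we denote by $\Fix(H)$ the set of points of $\cC$ fixed by $H$. If $H$ is finite then $\Fix(H)$ is non-empty, as it contains $\bigcup_{h\in H}hu_0$.

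Part (a) of the following lemma is a standard averaging argument (see \cite{BPP} for estimates valid for arbitrary groups). Part (b) will play the role of convexity of fixed sets in trees.

\begin{lemma}\label{lem:between}
Let $H\leqslant L$ be a finite subgroup generated by $H_1$ and $H_2$ in $\ell\ge1$ steps. Let $u_1\in\Fix(H_1)$, $u_2\in\Fix(H_2)$ and $\delta:=\dd(u_1,u_2)$.
\begin{itemize}
\item[(a)] There is $w\in\Fix(H)$ with $\dd(u_1,w)\le 4\ell\delta$ and $\dd(u_2,w)\le 5\ell\delta$.
\item[(b)] If all proper subgroups of $H_1$ and of $H_2$ have index greater than $5\ell\delta$, then there is $w\in\Fix(H)$ with $\dd(u_1,w)+\dd(w,u_2)=\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Elements of $H_1$ fix $u_1$, and elements of $H_2$ move it by at most $2\delta$. Hence $\dd(u_1,hu_1)\le 2\ell\delta$ for all $h\in H$. Consider the $H$-invariant set
$$w_0:=\{x\in X \mid x\in hu_1 \text{ for more than half of the elements } h\in H\}.$$
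Each point of $u_1\triangle w_0$ belongs to $u_1\triangle hu_1$ for at least half of the elements $h\in H$. Therefore
$$\tfrac12|H|\cdot|u_1\triangle w_0|\le\sum_{h\in H}|u_1\triangle hu_1|\le 2\ell\delta\,|H|.$$
Thus $w_0\in\cC$, $\dd(u_1,w_0)\le4\ell\delta$ and $\dd(u_2,w_0)\le 4\ell\delta+\delta\le5\ell\delta$. This proves (a).

For $t=1,2$ the set $D_t:=u_t\triangle w_0$ is $H_t$-invariant and has at most $5\ell\delta$ points. Under the assumption of (b), every $H_t$-orbit of at most this size is a single point, so $H_t$ fixes $D_t$ pointwise. It follows that $H$ fixes $D_1\cap D_2$ pointwise, and hence
$$w:=w_0\triangle(D_1\cap D_2)\in\Fix(H).$$
Now $u_1\triangle w=D_1\setminus D_2$ and $u_2\triangle w=D_2\setminus D_1$. These two sets partition $D_1\triangle D_2=u_1\triangle u_2$, which proves (b).
\end{proof}

\begin{prop}\label{prop:FW}
If conditions (P1)--(P4) are satisfied then $L$ has property (FW).
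\end{prop}

\begin{proof}
We keep the above notation, and need to show that $\Fix(L)\neq\emptyset$. Set
$$A_i:=\psi_i(M_i),\qquad B_i:=\psi_i(M_i'),\qquad b_i:=\psi_{i+1}(\beta_{i+1}(a_i))\in B_{i+1},$$
and let $\overline K_i:=\psi_{i+1}(K_i)$ and $\overline E_{i+1}:=\psi_{i+1}(E_{i+1})$. Then $L=\langle A_i,B_i\rangle$. By Lemma \ref{lem:epi}, $A_i=\psi_{i+1}(M_i)$ and $B_i=A_i^{b_i}$. Together with \eqref{eq:K}, condition (P2) gives:
\begin{align}
&\overline K_i\leqslant A_i \ \text{ and }\ \overline K_i^{\,b_i}\leqslant B_i \ \text{ generate $B_{i+1}$ in $\ell_i$ steps;}\label{eq:genB}\\
&A_i \ \text{ and }\ \overline E_{i+1}\leqslant B_{i+1} \ \text{ generate $A_{i+1}$ in $\ell_i$ steps.}\label{eq:genA}
\end{align}
By (P3), proper subgroups of these four generating subgroups have index at least $\mu_i$.

Let $\delta_i$ be the distance between the non-empty sets $\Fix(A_i)$ and $\Fix(B_i)$. It is a non-negative integer, so we can choose $u\in\Fix(A_i)$ and $v\in\Fix(B_i)$ with $\dd(u,v)=\delta_i$.

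First we give a crude bound for $\delta_{i+1}$. Lemma \ref{lem:between}(a), applied to \eqref{eq:genB} and the points $u,v$, provides $w\in\Fix(B_{i+1})$ with $\dd(u,w)\le4\ell_i\delta_i$. Applied to \eqref{eq:genA} and the points $u,w$, it provides a point of $\Fix(A_{i+1})$ at distance at most $5\ell_i\cdot 4\ell_i\delta_i$ from $w$. Thus $\delta_{i+1}\le20\ell_i^2\delta_i$ for all $i\in\N$. Recalling (P4), we deduce that there is $i_0\in\N$ such that
\begin{equation}\label{eq:small}
5\ell_i\delta_i\le\delta_1\prod_{j=1}^i(20\ell_j^2)<\mu_i \quad\text{for all } i\ge i_0.
\end{equation}

Now suppose that $i\ge i_0$. By \eqref{eq:small} we can use part (b) of Lemma \ref{lem:between} to choose $w\in\Fix(B_{i+1})$ so that $\dd(u,w)+\dd(w,v)=\delta_i$. The point $b_i^{-1}v$ is fixed by $A_i$, because $B_i=A_i^{b_i}$. Moreover, $\dd(b_i^{-1}v,w)=\dd(v,w)$, because $b_i$ fixes $w$. Hence one of the two points $u,\,b_i^{-1}v\in\Fix(A_i)$, say $u'$, satisfies $\dd(u',w)\le\delta_i/2$. Applying Lemma \ref{lem:between}(b) to \eqref{eq:genA} and the points $u',w$, we find a point of $\Fix(A_{i+1})$ at distance at most $\delta_i/2$ from $w$. Therefore
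$$\delta_{i+1}\le\delta_i/2 \quad\text{for all } i\ge i_0.$$
Since the numbers $\delta_i$ are integers, $\delta_i=0$ for some $i$. Then $A_i$ and $B_i$ have a common fixed point, and this point is fixed by $L$.
\end{proof}

\subsection{Using linear groups over $\F_2$ as $M_i$}\label{subsec:GL}
Let $n_i:=4^{i+1}$, and let $I_r$ denote the identity matrix of size $r$. Define
$$M_i:=\GL_{n_i}(\F_2),\quad K_i:=\diag\bigl(I_1,\GL_{n_i-1}(\F_2)\bigr),\quad E_i:=\diag\bigl(I_4,\GL_{n_i-4}(\F_2)\bigr).$$
Clearly $E_i\leqslant K_i$ and $|M_i:E_i|\ge3$.

Let $R:=\Mat_4(\F_2)$. Dividing matrices into $4\times4$ blocks, we identify $M_{i+1}$ with $\GL_{n_i}(R)$. The inclusion of $\F_2$ in $R$ as scalar matrices then gives an embedding $M_i\leqslant M_{i+1}$. Under this embedding $K_i\leqslant E_{i+1}$, since the first coordinate is replaced by the first four coordinates.

We will write $e_{pq}$ for matrix units. Let $\sigma\in R$ be the matrix of the cyclic permutation $(1\,2\,3\,4)$, and let $\tau:=I_4+e_{12}\in R$. These two invertible matrices generate $R$ as a ring, because the products of $e_{12},e_{23},e_{34},e_{41}$ include all matrix units. Set
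$$a_i:=\diag\left(\begin{pmatrix}0&I_4\\ I_4&0\end{pmatrix},\ \sigma,\ \tau,\ I_4,\dots,I_4\right)\in\GL_{n_i}(R)=M_{i+1}.$$
This matrix involves only the first four blocks of coordinates, while $E_i$ involves only the remaining blocks. Hence (P1) holds.

\begin{lemma}\label{lem:steps}
There is a constant $c\in\N$ such that (P2) holds with $\ell_i:=cn_i^2$ for all $i\in\N$.
\end{lemma}

\begin{proof}
Put $n:=n_i$. By Gaussian elimination, every element of $\GL_{4n}(\F_2)$ is a product of at most $(4n)^2$ elementary matrices $I_{4n}+e_{kl}$, $k\ne l$. So it is enough to bound the word length of an elementary matrix, with respect to each of the two pairs of subgroups, independently of $n$.

Consider the pair $(M_i,E_{i+1})$. An elementary matrix involves at most two of the $n\ge16$ blocks of coordinates. Hence it is conjugated into $E_{i+1}$ by a permutation of the blocks. Such a permutation belongs to $M_i$, so the length is at most $3$.

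Now consider the pair $(K_i,K_i^{a_i})$. For $\alpha\in R$ and distinct $p,q\in\{1,\dots,n\}$, let $x_{pq}(\alpha)\in\GL_n(R)$ be the matrix which differs from the identity only by the entry $\alpha$ in position $(p,q)$. For distinct $p,q,r$ we have
\begin{equation}\label{eq:St}
x_{pq}(\alpha+\alpha')=x_{pq}(\alpha)x_{pq}(\alpha'),\qquad x_{pq}(\alpha\alpha')=[x_{pr}(\alpha),x_{rq}(\alpha')].
\end{equation}
The group $K_i$ contains $x_{pq}(1)$ whenever $p,q\ge2$. Conjugating $x_{25}(1)$, $x_{52}(1)$, $x_{35}(1)$ and $x_{45}(1)$ by $a_i$, we see that $K_i^{a_i}$ contains
$$x_{15}(1),\quad x_{51}(1),\quad x_{35}(\sigma)\quad\text{and}\quad x_{45}(\tau).$$
By \eqref{eq:St}, every $x_{pq}(1)$ has length at most $4$. Therefore every transposition of two blocks, being equal to $x_{pq}(1)x_{qp}(1)x_{pq}(1)$, has length at most $12$. Any ordered pair of distinct indices can be taken to any other by at most two transpositions, so all $x_{pq}(\sigma)$ and $x_{pq}(\tau)$ have length at most $49$.

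The ring $R$ is finite and is generated by $\sigma$ and $\tau$. Consequently, \eqref{eq:St} yields a bound for the lengths of all $x_{pq}(\alpha)$, $\alpha\in R$, which does not depend on $n$, $p$ or $q$. Finally, if $k$ and $l$ lie in different blocks then $I_{4n}+e_{kl}$ has the form $x_{pq}(\alpha)$, and otherwise it is a commutator of two matrices of this form.
\end{proof}

The next bound is well known; we include a proof for completeness.

\begin{lemma}\label{lem:index}
If $r\ge3$ then every proper subgroup of $\GL_r(\F_2)$ has index at least $2^{r-1}$.
\end{lemma}

\begin{proof}
The group $\GL_r(\F_2)$ is simple, so a proper subgroup of index $k$ gives a faithful permutation representation on $\mathbb{C}^k$. Let $U\cong\F_2^{r-1}$ be the subgroup generated by the matrices $I_r+e_{1q}$, $q\ge2$. Some non-trivial character of $U$ occurs in $\mathbb{C}^k$. The subgroup $\diag(I_1,\GL_{r-1}(\F_2))$ normalizes $U$ and permutes its non-trivial characters transitively, so all of them occur. The trivial character also occurs, hence $k\ge2^{r-1}$.
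\end{proof}

Thus (P3) holds with $\mu_i:=2^{n_i-2}$. Condition (P4) follows because $\log_2\mu_i=4^{i+1}-2$, while $\log_2\prod_{j=1}^i(20\ell_j^2)=O(i^2)$.

\subsection{Proof of Theorem \ref{thm:short}}
We need one more standard observation.

\begin{lemma}\label{lem:lift}
Let $P$ be a finitely presented group and let $\pi:P\to L$ be an epimorphism. Then for all sufficiently large $i$ there are epimorphisms $\pi_i:P\to L_i$ such that $\pi_{i+1}=\phi_i\circ\pi_i$ and $\pi=\psi_i\circ\pi_i$. Moreover, $\ker\pi=\bigcup_i\ker\pi_i$.
\end{lemma}

\begin{proof}
Lift the $\pi$-images of the generators of $P$ to $L_1$. Each of the finitely many defining relations of $P$ is satisfied by the images of these lifts in $L$, and hence in $L_i$ for all large $i$. This defines the homomorphisms $\pi_i$. Similarly, each of the finitely many generators of $L_1$ becomes equal to a word in the lifts in $L$, and hence in $L_i$ for all large $i$. So $\pi_i$ is eventually surjective. The last claim holds by the definition of a direct limit.
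\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Let $L$ be the limit obtained from the groups of Subsection \ref{subsec:GL}. It has (FW) by Proposition \ref{prop:FW}. Lemma \ref{lem:lift} gives the statement about finitely presented groups. In particular $L$ is infinite, as a finite group cannot map onto $L_i$.

It remains to check that $L_1$ is $2$-generated. In $M_1=\GL_{16}(\F_2)$ let $t:=I_{16}+e_{13,14}\in E_1$, let $g$ be the matrix of the cycle $(1\,2\dots16)$, and let $\rho$ be the matrix of the permutation $(1\;5\;9)(2\;6\;10)(3\;7\;11)(4\;8\;12)$. The element $h:=\beta_1(\rho t)$ satisfies $h^3=t$ and $h^4=\beta_1(\rho)$ in $L_1$. By the commutator relations between elementary matrices, the conjugates of $t$ by powers of $g$ generate $M_1$. The subgroup $\langle E_1,\rho\rangle$ contains $I_{16}+e_{p,16}$ and $I_{16}+e_{16,p}$ for all $p<16$, so it is also equal to $M_1$. Therefore $\langle g,h\rangle$ contains both $M_1$ and $M_1'=\langle E_1,\beta_1(\rho)\rangle$.
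\end{proof}

\section{Preliminaries}
From now on $L$ will denote the group constructed in Section \ref{sec:short}. Here we collect the terminology needed for Theorems \ref{thm:main} and \ref{thm:borel}.

\subsection{Marked groups}
Fix $d\ge2$ and let $F_d$ be the free group on $s_1,\dots,s_d$. A \emph{marked group} is a quotient $F_d/N$, considered together with the images of these generators; word lengths will always refer to this generating set. The space $\cG_d$ of marked groups is the set of normal subgroups of $F_d$, with the topology induced from $\{0,1\}^{F_d}$. It is compact and metrizable. Quotients of a marked group inherit the marking, and a sequence of successive quotients converges in $\cG_d$ to its direct limit. The quotients of a finitely presented marked group form an open subset of $\cG_d$.

\subsection{Virtually free and lacunary hyperbolic groups}\label{subsec:lac}
A finitely generated virtually free group is finitely presented, residually finite and word hyperbolic. If it is infinite then it has more than one end, so it splits over a finite subgroup by Stallings' theorem and has neither (FA) nor (FW).

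A finitely generated group is \emph{lacunary hyperbolic} if one of its asymptotic cones is an $\R$-tree. We will use the following criterion from \cite[Thm.~1.1]{OOS}. Let $V_0\to V_1\to\dots$ be a sequence of successive quotients of a marked group. Suppose that the Cayley graph of $V_j$ is $\eta_j$-hyperbolic and that $V_j\to V_{j+1}$ is injective on the ball of radius $r_j$, where $\eta_j/r_j\to0$. Then the direct limit is lacunary hyperbolic.

\subsection{Finite kernels}
\begin{lemma}\label{lem:finite}
If $K$ is a finite normal subgroup of a group $G$ and $G/K$ has (FW), then $G$ has (FW).
\end{lemma}

\begin{proof}
Let $u$ be a commensurated subset of a $G$-set $X$. The set $Ku$ differs from $u$ in finitely many points, and its image in the $G/K$-set $K\backslash X$ is commensurated. This image differs from some invariant subset $\overline w$ in finitely many points. As $K$-orbits are finite, the preimage of $\overline w$ in $X$ is a $G$-invariant set which differs from $u$ in finitely many points.
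\end{proof}

\section{Showing that (FW) is a $G_\delta$ property}\label{sec:cuts}
Let $G\in\cG_d$ act on a set $X$. The \emph{Schreier graph} of this action has vertex set $X$ and an edge joining $x$ to $s_kx$ for every $x\in X$ and $k=1,\dots,d$. For $u\subseteq X$ let $\partial u$ be the set of edges with exactly one endpoint in $u$. Then $u$ is commensurated if and only if $\partial u$ is finite.

Given $m\in\N$, an \emph{$m$-cut} for $G$ is a subset $u$ of a transitive $G$-set $X$ such that $u$ and $X\setminus u$ are both infinite and $|\partial u|\le m$. We will say that the marked group $G$ has \emph{property FW$(m)$} if it has no $m$-cuts. Evidently this property passes to quotients.

\begin{lemma}\label{lem:allm}
A marked group has (FW) if and only if it has FW$(m)$ for all $m\in\N$.
\end{lemma}

\begin{proof}
An $m$-cut is commensurated but not transfixed. Conversely, suppose that there are no $m$-cuts for any $m$, and let $u$ be a commensurated subset of a $G$-set. All but finitely many orbits contain no edge of $\partial u$, and each of these is contained in $u$ or is disjoint from it. Each of the remaining orbits meets $u$ in a finite or a cofinite subset. Hence $u$ is transfixed.
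\end{proof}

\begin{prop}\label{prop:compact}
Let $G$ be the direct limit of a sequence $G_1\to G_2\to\dots$ of successive quotients in $\cG_d$. If $G$ has FW$(m)$, then so does $G_j$ for all sufficiently large $j$.
\end{prop}

\begin{proof}
Suppose not. Since FW$(m)$ passes to quotients, every $G_j$ then has an $m$-cut $u_j\subseteq X_j$.

First we arrange that $u_j$ and its complement span connected subgraphs. The Schreier graph is connected and $\partial u_j$ is finite, so $u_j$ has finitely many components. Let $C$ be an infinite one. In the same way $X_j\setminus C$ has an infinite component $D$. Then $\partial D\subseteq\partial C\subseteq\partial u_j$. The set $X_j\setminus D$ is infinite, and it is connected because every component of $X_j\setminus C$ is adjacent to $C$. So we can replace $u_j$ with $D$.

Choose a point $x_j\in u_j$ adjacent to $X_j\setminus u_j$. By connectedness, for every $r\in\N$ the ball of radius $r$ about $x_j$ contains at least $r$ points of $u_j$ and at least $r$ points of its complement.

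Let $H_j\leqslant F_d$ be the stabilizer of $x_j$, and let $\Omega_j:=\{g\in F_d\mid gx_j\in u_j\}$. After passing to a subsequence, we can assume that $H_j$ and $\Omega_j$ converge in $\{0,1\}^{F_d}$ to a subgroup $H$ and a subset $\Omega$ satisfying $\Omega H=\Omega$. Every element of the kernel of $F_d\to G$ lies in $H_j$ for all large $j$. Thus this normal subgroup is contained in $H$, and $X:=F_d/H$ is a transitive $G$-set. Put $u:=\Omega/H\subseteq X$.

For each $r$ and all large $j$, the ball of radius $r$ about the coset $H$ in $X$ is isomorphic to the ball of radius $r$ about $x_j$ in $X_j$, by an isomorphism matching $u$ with $u_j$. It follows that $|\partial u|\le m$ and that $u$ and $X\setminus u$ are infinite. So $u$ is an $m$-cut for $G$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:open}
For each $m\in\N$ the groups with FW$(m)$ form an open subset of $\cG_d$.
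\end{lemma}

\begin{proof}
Suppose that $G$ has FW$(m)$. Imposing the relations of $G$ one at a time, we express it as a direct limit of finitely presented marked groups. By Proposition \ref{prop:compact}, one of them has FW$(m)$. Its quotients have FW$(m)$ and form an open neighbourhood of $G$.
\end{proof}

\section{Construction of suitable quotients}\label{sec:quot}
Let $\cV\subseteq\cG_d$ be the set of virtually free marked groups which admit an epimorphism onto $L$. Since $L$ is $2$-generated, $F_d\in\cV$. By Lemma \ref{lem:lift}, all groups in $\cV$ are non-elementary.

\begin{lemma}\label{lem:step}
Let $V\in\cV$ and let $N$ be a normal subgroup of finite index in $V$. Then $N$ contains a non-trivial subgroup $J$, normal in $V$, such that
\begin{itemize}
\item[(a)] $V/J$ has (FW) and lies in the closure of $\cV$;
\item[(b)] for any $m\in\N$ and $z\in J$ there is a normal subgroup $J'$ of $V$ such that $z\in J'\leqslant J$, $V/J'\in\cV$ and $V/J'$ has FW$(m)$.
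\end{itemize}
\end{lemma}

\begin{proof}
Choose an epimorphism $\pi:V\to L$ and set $J:=N\cap\ker\pi$. The induced map $V/J\to L$ has finite kernel, so $V/J$ has (FW) by Theorem \ref{thm:short} and Lemma \ref{lem:finite}. As $V$ does not have (FW), $J$ is non-trivial.

For large $i$, let $\pi_i:V\to L_i$ be given by Lemma \ref{lem:lift}, and put $J_i:=N\cap\ker\pi_i$. These normal subgroups form an ascending sequence with union $J$. The group $V/J_i$ embeds in $(V/N)\times L_i$, so it is virtually free, and it maps onto $L$. Thus $V/J$ is the direct limit of the groups $V/J_i\in\cV$, which completes the proof of (a). By Lemma \ref{lem:allm} and Proposition \ref{prop:compact}, claim (b) holds with $J':=J_i$ for all sufficiently large $i$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $d=2$ and fix a sequence $\epsilon=(\epsilon_0,\epsilon_1,\dots)$ of zeros and ones. We will define successive quotients $V_0\to V_1\to\dots$ in $\cV$, together with normal subgroups $N_j$ of finite index in $V_j$, starting from $N_0=V_0:=F_2$.

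Suppose that $V_j$ and $N_j$ have been defined. Let $\eta_j\ge1$ be a hyperbolicity constant for the Cayley graph of $V_j$, and choose an integer $r_j\ge(j+1)\eta_j$. By residual finiteness, there is a normal subgroup $N\leqslant N_j$ of finite index in $V_j$ which contains no non-trivial element of length at most $2r_j$. Let $J\leqslant N$ be given by Lemma \ref{lem:step}, and pick $z_j\in J\setminus\{1\}$. These choices are made so as to depend only on $\epsilon_0,\dots,\epsilon_{j-1}$. Now there are two cases.
\begin{itemize}
\item If $\epsilon_j=0$, put $N_j':=N$, and apply Lemma \ref{lem:step}(b) to $N_j'$ and the above $J$ with $m=j+1$ and $z=z_j$.
\item If $\epsilon_j=1$, choose a normal subgroup $N_j'\leqslant N$ of finite index in $V_j$ such that $z_j\notin N_j'$, and apply Lemma \ref{lem:step}(b) to $N_j'$ with $m=j+1$ and $z=1$.
\end{itemize}
In either case we obtain a normal subgroup $J'\leqslant N_j'$ of $V_j$. Define $V_{j+1}:=V_j/J'$ and $N_{j+1}:=N_j'/J'$.

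Let $G=G_\epsilon$ be the direct limit of the groups $V_j$; thus (ii) holds. For every $m\in\N$ the group $G$ is a quotient of $V_m$, which has FW$(m)$. Hence $G$ has (FW) by Lemma \ref{lem:allm}. The map $V_j\to V_{j+1}$ is injective on the ball of radius $r_j$, so $G$ is lacunary hyperbolic by the criterion in Subsection \ref{subsec:lac}.

For each $j$, the preimage of $N_{j+1}'\leqslant N_{j+1}$ in $V_j$ is contained in $N_j'$. By induction, the kernel of $V_j\to V_k$ is contained in $N_j'$ for all $k>j$. Therefore the finite quotient $V_j\to V_j/N_j'$ factors through $G$. A non-trivial element of $G$ of length at most $r_j$ lifts to a non-trivial element of $V_j$ of length at most $r_j$, so it survives in this finite quotient. Since $r_j\to\infty$, the group $G$ is residually finite.

The same observation shows that $z_j$ has non-trivial image in $G$ if $\epsilon_j=1$, while its image is trivial if $\epsilon_j=0$. Looking at the first index where two sequences differ, we see that they give different marked groups. A countable group has only countably many markings, so the groups $G_\epsilon$ fall into continuum many isomorphism classes.

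Finally, the proof of Lemma \ref{lem:lift} applies to any direct limit of epimorphisms between finitely generated groups. Hence a finitely presented group mapping onto $G$ maps onto some $V_j$, which is a non-elementary virtually free group. In particular, $G$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
Let $\mathcal{W}\subseteq\cG_d$ be the set of groups with (FW). It is a $G_\delta$ set by Lemmas \ref{lem:allm} and \ref{lem:open}.

Let $\overline{\cV}$ be the closure of $\cV$; this is a non-empty compact metrizable space. Given $V\in\cV$ and $r\in\N$, choose a normal subgroup $N$ of finite index in $V$ which contains no non-trivial element of length at most $r$. By Lemma \ref{lem:step}(a), there is a quotient $V/J\in\mathcal{W}\cap\overline{\cV}$ with $J\leqslant N$, and it has the same relations of length at most $r$ as $V$. Hence $\mathcal{W}\cap\overline{\cV}$ is a dense $G_\delta$ subset of $\overline{\cV}$.

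Suppose that an $F_\sigma$ subset $\mathcal{F}$ of $\cG_d$ contains $\mathcal{W}$ and is disjoint from $\cV$. Then $\overline{\cV}\setminus\mathcal{F}$ is another dense $G_\delta$ subset of $\overline{\cV}$, and it is disjoint from $\mathcal{W}$. This contradicts the Baire category theorem. So every $F_\sigma$ set containing $\mathcal{W}$ meets $\cV$, and thus contains a non-elementary virtually free group. The last assertion follows because (FW) implies (FA), and no group in $\cV$ has (FA).
\end{proof}

\begin{rem}\label{rem:final}
Let $G$ be any direct limit of epimorphisms between finitely generated virtually free groups $V_j$. Every homomorphism from a finitely presented group to $G$ lifts to some $V_j$. Therefore all finitely presented subgroups of $G$ are virtually free, and, by Shalom's theorem \cite{Shalom}, all subgroups of $G$ with property (T) are finite.

Note also that torsion cannot be avoided in Theorem \ref{thm:main}. If $G$ is torsion-free, then it is the direct limit of the quotients of the groups $V_j$ by the subgroups generated by their torsion elements. These quotients are free groups whose ranks are finite and do not increase. Since free groups of finite rank are Hopfian, $G$ is free.
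\end{rem}

\end{document}
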